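\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\bx}[1]{\mathbin{\square_{#1}}}
\newcommand{\ts}[1]{\mathsf{#1}}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\begin{center}
{\LARGE Unital b-structures and\\[.2em] braided monoidal higher categories}

\vspace{1.5em}
Claude. Autonomous unpublished manuscript
\end{center}

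\vspace{1em}

\begin{abstract}
Davydov and Runkel showed that a braided monoidal category is determined by one constraint $X\ot(Y\ot Z)\to Y\ot(X\ot Z)$ (the b-structure) and a right unit. We extend their theorem to $n$-categories for all $n\le\infty$. More precisely, we construct a cofibrant $E_2$-operad whose only one-dimensional generators are the b-structure and the right unit constraint, and whose higher generators are explicit polytopes indexed by trees. For bicategories, a unital structure amounts to a right unit, two 2-cells and five axioms. We also treat the sylleptic and symmetric cases, and we show that coherences other than permutohedra are needed in every dimension from two on. Finally, we extend the comparison map from abelian cohomology to b-cohomology to all degrees.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be a set with a product satisfying $a(bc)=b(ac)$, and with an element $1$ such that $a1=a$. Putting $c=1$ shows that the product is commutative, and then
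$$a(bc)=a(cb)=c(ab)=(ab)c$$
shows that it is associative. Davydov and Runkel \cite{dr} lifted this remark to categories. Their \emph{b-categories} have a single constraint
$$\beta_{X,Y,Z}:X\ot(Y\ot Z)\to Y\ot(X\ot Z)\ ,$$
which obeys a hexagon axiom. Their main theorem \cite[Thm.\,2.4]{dr} identifies braided monoidal categories with b-categories having a right unit $\rho_X:X\ot I\to X$ subject to two further axioms. They also defined b-bicategories and noticed that the coherences have the shape of permutohedra. In \cite[\S6]{dr} they asked for a notion of unital b-bicategory, for a bicategorical version of their theorem, and for b-structures in higher dimensions.

In this paper we prove the theorem in all dimensions (Theorem \ref{main}). A higher b-structure has one coherence cell for each permutohedron. A unital one has in addition the data $I,\rho$ and one cell for each tree in an explicit list. These extra cells have dimension at least two, so $\beta$ and $\rho$ remain the only constraints. We show that such a structure on an object of any symmetric monoidal $\infty$-category is equivalent to an $E_2$-algebra structure. The associator, all higher associahedra, the braiding, the left unit constraint and all unit coherences are consequences.

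\medskip\noindent
{\bf\em b-bicategories:}
In dimension two the definition becomes a short list. Besides $I$ and $\rho$, a unital b-bicategory has two invertible modifications, which satisfy five axioms (Theorem \ref{bicat}). Together with Stenzel's description of $E_2$-algebras in bicategories \cite{ste}, this gives the correspondence with braided monoidal bicategories that was asked for in \cite{dr}.

\medskip\noindent
{\bf\em Permutohedra do not suffice:}
One might hope that the permutohedra, a right unit and finitely many further coherences are enough in all dimensions. This is false. Every presentation extending the permutohedra and $I,\rho$ needs an additional cell in each dimension $d\ge2$ (Proposition \ref{need}).

\medskip\noindent
{\bf\em b-cohomology:}
We give a formula for a homomorphism $H^n_{ab}(A,B)\to H^n_b(A,B)$ in every degree (Proposition \ref{coh}). It was constructed for $n\le3$ and conjectured in general in \cite{dr}.

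\medskip

The polytopes we use are the operahedra \cite{dp,la}, a family of graph associahedra \cite{cd}. Our two-coloured trees are those which index the minimal operad of Kontsevich and Soibelman \cite{ks}. Strict units are handled by degeneracy maps, as in Stasheff's work \cite{sta}, and cells are cancelled in pairs, as in discrete Morse theory \cite{fo}. The link between permutohedra and double loop spaces is due to Milgram \cite{mi}, and we use it in the form given in \cite{bfsv}. For ordinary categories, Bourke and Lack \cite{bl} studied a constraint like $\beta$ in the presence of a skew associator. Other explicit cofibrant models of $E_2$ come from compactified configuration spaces \cite{ba,sa2}, and criteria for $E_2$-structures on $n$-categories are given in \cite{li,ste}. These works do not start from a b-structure, and the criteria take associativity data as input.

\medskip

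The plan is as follows. Section \ref{sec:higher} defines unital b-structures and proves the main theorem. Section \ref{sec:low} spells it out for categories and bicategories. Section \ref{sec:coh} deals with b-cohomology, and Section \ref{sec:concl} lists what remains open.

\subsection*{Conventions}

Operads are symmetric one-coloured operads in compactly generated spaces. They may have constants, and their inputs are indexed by finite sets. We use the model structure of \cite{bm}, and $\Map$ denotes derived mapping spaces. An operad is \emph{cellular} if it is built by freely attaching cells, each with an arity and a dimension. Cellular operads are cofibrant. The little $m$-cubes operad, including its constant, is $E_m$, and a braided monoidal $n$-category is an $E_2$-algebra in $n$-categories.

A $\Q$-structure on an object of a symmetric monoidal $\infty$-category is a map from $\Q$ to its endomorphism operad. Suppose that $\Q$ is cellular and that mapping spaces are $n$-truncated, as they are for $n$-categories. Then cells of dimension at most $n$ are data, cells of dimension $n+1$ are axioms, and higher cells impose nothing. We often write $XY$ for $X\ot Y$.

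\section{Higher b-structures}\label{sec:higher}

\subsection{Trees and polytopes}

A \emph{tree} is a finite rooted plane tree, drawn with the root at the bottom. We identify a tree $t$ with its set of vertices and write $\#t$ for their number. The tree with root $x$ and \emph{branches} $T_1,\dots,T_j$ is written $\tr{T_1,\dots,T_j;x}$. It is a \emph{corolla} if $j\ge1$ and every branch is a single vertex.

A \emph{nest} of $t$ is a connected subset $S$ with $2\le\#S<\#t$. It is itself a tree, and so is the result $t/S$ of contracting it to a vertex. A \emph{nesting} is a set of nests, any two of which are disjoint or contained in one another. Let $N(t)$ be the set of nestings, ordered by reverse inclusion, and put $P_t=|N(t)|$. For $\#t\ge2$ this is the barycentric subdivision of a convex polytope of dimension $\#t-2$, the \emph{operahedron} \cite{cd,la}. Its facets correspond to the nests: the nestings containing $S$ span a facet
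$$P_{t/S}\times P_S\ \subset\ P_t\ .$$
Corollas give permutohedra and linear trees give associahedra.

Let $\#t\ge2$ and let $v$ be a vertex with at most one child. Deleting $v$ and putting its child, if any, in its place gives a tree $t-v$. The same tree results from contracting any edge at $v$. Removing $v$ from all members of a nesting, and discarding those which cease to be nests, defines a map $d_v:P_t\to P_{t-v}$.

\subsection{Definition}

We start with an auxiliary operad, which has a strict unit and uses all trees.

\begin{defin}
The operad $\cU$ is generated by a constant $\one$ and by operations $\mu_t(p)$, $p\in P_t$, whose inputs are the vertices of $t$. Here $\mu_t$ is the identity if $\#t=1$, and the relations are
\begin{align}
\mu_t(p',p'')&=\mu_{t/S}(p')\circ_S\mu_S(p'') &&\text{for }(p',p'')\in P_{t/S}\times P_S\ ,\label{r1}\\
\mu_t(p)\circ_v\one&=\mu_{t-v}(d_vp) &&\text{if $v$ has at most one child}\ .\label{r2}
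\end{align}
We write $\cU_+$ for the suboperad of operations of positive arity.
\end{defin}

To record the insertion of $\one$ at a vertex we colour the vertex black and denote it by $\bullet$. The other vertices are white. A coloured tree is \emph{reduced} if every black vertex has at least two children. The new vertex of $t/S$ is white exactly when $S$ contains a white vertex. If $t$ is reduced, then so is $t/S$.

\begin{lem}\label{cells}
The spaces $\cU(0)$ and $\cU(1)$ are points. The operad $\cU_+$ is cellular, with one cell $P_t$ for each reduced tree with $\#t\ge2$. The inputs of this cell are the white vertices. The facet of a nest $S$ is attached by a composite of operations of smaller arity if $S$ has at least two white vertices, and by the projection to $P_{t/S}$ otherwise.
\end{lem}

\begin{proof}
The presentation is the realisation of a simplicial one, so we work in a fixed simplicial degree. Read \eqref{r1} and \eqref{r2} from left to right as rules for rewriting formal composites. Rule \eqref{r2} lowers the total number of edges in the trees involved. Rule \eqref{r1} preserves it and raises the number of trees, each of which has an edge. So rewriting terminates.

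We check that any two rewritings of a composite have a common continuation. This is clear if they concern different factors $\mu_t$. For a single factor there are four cases.
\begin{itemize}
\item[(a)] Two nests. Both orders lead to the same threefold composite.
\item[(b)] Two vertices $u,v$. After one is deleted the other still has at most one child, and $d_ud_v=d_vd_u$. If $\#t=2$, both results are $\one$.
\item[(c)] A nest $S$ and a vertex $v\notin S$. Both orders lead to $\mu_{t/S-v}(d_vp')\circ_S\mu_S(p'')$. Indeed $(t-v)/S=t/S-v$, and either $S$ is a nest of $t-v$, or $S=t-v$ and $d_vp=p''$.
\item[(d)] A nest $S$ and a vertex $v\in S$. Both orders lead to $\mu_{t/S}(p')\circ_S\mu_{S-v}(d_vp'')$. Indeed $(t-v)/(S-v)=t/S$, and either $S-v$ is a nest of $t-v$, or it is a single vertex and $d_vp=p'$.
\end{itemize}
Hence normal forms are unique. Apart from $\one$, they are the formal composites of operations $\mu_t(p)$ with $t$ reduced, $\#t\ge2$ and $p\notin\partial P_t$. The boundary of $P_t$ rewrites to trees with fewer vertices, which gives the cell structure.

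A reduced tree with an edge has at least two white vertices, so $\cU(0)$ and $\cU(1)$ are points. No nest of a reduced tree contains all the white vertices. The last claim now follows from \eqref{r1}.
\end{proof}

Thus $\cU(J)$ is a finite CW complex whose cells are formal composites of reduced trees. The tree $\tr{X;Y}$ gives a product $X\ot Y$. The reduced trees with three vertices give paths
$$\begin{array}{ll}
\tr{X,Y;Z}: & \beta_{X,Y,Z}:X(YZ)\to Y(XZ)\ ,\\
\tr{X,Y;\bullet}: & c_{X,Y}:XY\to YX\ ,\\
\tr{\tr{X;Y};Z}: & \alpha_{X,Y,Z}:X(YZ)\to(XY)Z\ .
\end{array}$$
We call a corolla white or black according to the colour of its root. Nests and quotients of white corollas are white corollas, so these generate a cellular suboperad $\B_0\subset\cU_+$.

\begin{defin}
A \emph{b-structure} is a $\B_0$-structure.
\end{defin}

The operad $\B_0$ has one cell in each dimension, a permutohedron. The first four are the product, the constraint $\beta$, the hexagon \cite[(2)]{dr} and the axiom for b-bicategories in \cite[\S4.1]{dr}. So on categories and bicategories we recover the notions of \cite{dr}.

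\subsection{Unital b-structures}\label{sec:unital}

Let $\R(J)\subset\B_0(J\sqcup\{W\})$ consist of the composites
\begin{equation}\label{spine}
\mu_{t_1}(\dots;\mu_{t_2}(\dots;\ \cdots\ \mu_{t_k}(\dots;W)\cdots))\ ,\qquad k\ge0\ ,
\end{equation}
where the $t_i$ are white corollas whose leaves carry the variables in $J$. The input after the semicolon is the one at the root. Substitution for $W$ makes $\R$ a monoid in symmetric sequences, and every operad under $\B_0$ is a left $\R$-module. The submodule $\R_+\subset\R$ given by $J\neq\emptyset$ is built from one free module cell in each arity $r\ge1$, namely the innermost corolla. Setting $W=\one$ is a module map $\varepsilon:\R_+\to\cU_+$.

Let $\cU'$ be obtained from $\cU_+$ by freely adjoining a constant $I$ and a homotopy of module maps from $x\mapsto x\circ_WI$ to $\varepsilon$. The homotopy consists of one cell $h_r=P_t\times[0,1]$ for each $r\geq 1$, where $t$ is the corolla with $r$ leaves. The first of these is a path
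$$h_1=\rho_X:X\ot I\to X\ .$$
For $r\ge2$ the facet $P_t\times\{1\}$ of $h_r$ is the black corolla. Let $\B_1\subset\cU'$ be generated by $\B_0$, $I$ and $\rho$.

We now remove $c$, $\alpha$ and their higher versions from the list of generators. A reduced tree with $\#t\ge3$ which is not a corolla is called
\begin{itemize}
\item[-] \emph{derived} if its root is white and its first branch is not a single vertex;
\item[-] \emph{defining} if its root is black, its first branch is a single vertex and its second is not;
\item[-] \emph{essential} otherwise.
\end{itemize}
All linear trees with at least three vertices are derived, and essential trees have at least four vertices. There is a bijection from derived to defining trees,
$$t=\tr{T_1,\dots,T_j;x}\ \longmapsto\ t^*=\tr{x,T_1,\dots,T_j;\bullet}\ .$$
An \emph{expansion} is the attachment of a polytope along the union $\Lambda$ of all its facets but one. It adds two cells: the polytope and the remaining facet.

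\begin{lem}\label{order}
The operad $\cU'$ is obtained from $\B_1$ by a well-ordered sequence of steps of three kinds: expansions adding $h_r$ and a black corolla, expansions adding $t^*$ and $t$, and attachments of essential trees.
\end{lem}

\begin{proof}
Add $h_2,h_3,\dots$ with their black corollas first. The other facets of $h_r$ involve only $\B_1$ and the $h_j$ with $j<r$.

Treat the remaining trees in order of arity. Within one arity, for $q=3,4,\dots$ attach first the essential trees with $q$ vertices and then the pairs $t,t^*$ with $\#t=q$. By Lemma \ref{cells}, the only facets which might not yet be available are those obtained from $t^*$ by contracting an edge with a black end. The edge at $x$ gives $t$. Every other edge gives a tree with $q$ vertices whose first branch is still $x$. That tree is not derived, so it is already present.
\end{proof}

For each expansion choose a retraction of the polytope onto $\Lambda$; the space of such choices is contractible. The retraction expresses the two new cells through earlier ones.

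\begin{defin}
The operad $\B$ is obtained from $\B_1$ by attaching the cells of the essential trees, with all cells added by expansions replaced by these expressions. A \emph{unital b-structure} is a $\B$-structure, and a \emph{unital b-functor} is a morphism of $\B$-algebras in the $\infty$-categorical sense.
\end{defin}

So $\B$ has the generators $\ot,I$ in dimension $0$ and $\beta,\rho$ in dimension $1$. In each dimension $d\ge2$ it has one permutohedron and the finitely many essential trees with $d+2$ vertices.

The construction comes with a map $\cU'\to\B$, which is a weak equivalence by induction along Lemma \ref{order}. Indeed, an expansion is a trivial cofibration, so its retraction is a weak equivalence. Moreover, weak equivalences between cofibrant objects are preserved by pushout along cofibrations and by colimits of sequences of cofibrations.

We can now state the main result.

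\begin{thm}\label{main}
(i) The operad $\B$ is weakly equivalent to $E_2$.

\smallskip\noindent
(ii) For $3\le m\le\infty$, an operad weakly equivalent to $E_m$ is obtained from $\B$ by attaching the cells described in Section \ref{sec:sym}. They have dimension at least two, and the only one of dimension two imposes $\beta_{Y,X,Z}\beta_{X,Y,Z}=1$.

\smallskip\noindent
(iii) In every symmetric monoidal $\infty$-category $\V$, unital b-structures and unital b-functors form an $\infty$-category equivalent over $\V$ to that of $E_2$-algebras. In particular, for every $n\le\infty$, unital b-structures on an $n$-category are equivalent to braided monoidal structures.
\end{thm}

Part (iii) follows from (i). We prove $\cU\simeq E_2$ in Sections \ref{sec:map} and \ref{sec:collapse}, and $\cU'\simeq\cU$ in Section \ref{sec:weak}. This gives (i). Part (ii) is proved in Section \ref{sec:sym}.

\subsection{From operahedra to iterated monoidal categories}\label{sec:map}

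We use the following results of \cite[\S3]{bfsv}. Let $\M_m(J)$ be the set of expressions in associative operations $\square_1,\dots,\square_m$ with a common unit, in which each element of $J$ occurs once. Say that $u\bx iv$ holds in an expression if this is what remains when all other variables are replaced by the unit. The set $\M_m(J)$ is partially ordered: $A\le B$ if, whenever $u\bx iv$ holds in $A$, either $u\bx jv$ holds in $B$ with $j\ge i$, or $v\bx ju$ holds in $B$ with $j>i$. Substitution makes $\M_m$ an operad in posets.
\begin{itemize}
\item[(M1)] The operad $|\M_m|$ is weakly equivalent to $E_m$.
\item[(M2)] Let $\J_m(J)\subset\M_m(J)$ be Milgram's subposet, consisting of the $\square_1$-products of $\square_2$-products of \dots\ of $\square_m$-products of variables. The inclusion $|\J_m(J)|\subset|\M_m(J)|$ is a homotopy equivalence.
\end{itemize}

Assign to each uncoloured tree an element of $\M_2$ by
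\begin{equation}\label{wdef}
w\tr{T_1,\dots,T_j;x}=\big(w(T_1)\bx2\cdots\bx2w(T_j)\big)\bx1x\ .
\end{equation}
Thus $u\bx1v$ holds if $u$ is a descendant of $v$, and $u\bx2v$ holds if the two are incomparable and $u$ lies to the left. Contracting a nest preserves the relation between two vertices which stay distinct, except that incomparable vertices may become comparable. Therefore
$$w(t/S)\circ_Sw(S)\le w(t)\ .$$
A nesting $\nu$ decomposes $t$ into smaller trees as in \eqref{r1}. Let $w(t,\nu)$ be the corresponding composite of their expressions. By the inequality, $\nu\mapsto w(t,\nu)$ is monotone, so it gives a map $P_t\to|\M_2(t)|$.

These maps satisfy \eqref{r1} by construction. As the target is the nerve of a poset, it is enough to check \eqref{r2} on single nestings. For the empty nesting it holds because deleting $v$ changes no relation between other vertices. The general case follows by induction, using (c) and (d) in the proof of Lemma \ref{cells}. We obtain a map of operads
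$$w:\cU\to|\M_2|\ .$$

\begin{lem}\label{milgram}
The map $x\mapsto w(x\circ_W\one)$ is a homotopy equivalence $\R(J)\to|\M_2(J)|$. It takes the product of $\R$ to $\square_1$.
\end{lem}

\begin{proof}
A cell \eqref{spine} is given by an ordered partition of $J$ into linearly ordered blocks, that is, by an element $A\in\J_2(J)$. A nesting of a corolla is an ordered partition of its leaves. So the faces of the cell are the refinements of the partition, with the induced orders on the blocks, and these are exactly the elements of $\J_2(J)$ below $A$. Our map is therefore a homeomorphism onto $|\J_2(J)|$, and (M2) applies. The second claim holds because $w(x)=w(x\circ_W\one)\bx1W$ for $x\in\R(J)$.
\end{proof}

\subsection{From operahedra to permutohedra}\label{sec:collapse}

Let $\W(J)\subset\cU(J\sqcup\{W\})$ consist of all composites \eqref{spine} in which the $t_i$ are arbitrary reduced trees with white roots, and their other white vertices carry arbitrary operations of $\cU_+$. This is a subcomplex, since rewriting preserves the property that $W$ is reached through root inputs only.

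\begin{lem}\label{collapse}
The inclusion $\R(J)\subset\W(J)$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Consider a cell of $\W(J)$, and let $T_1,\dots,T_l$ be all the branches of $t_1,\dots,t_k$. Each $T_i$, together with the cells carried by its vertices, is a cell $y_i$ of $\cU_+$. The \emph{type} of the cell is the list $y_1,\dots,y_l$ with its division into $k$ groups. The cells of $\R(J)$ are those for which every $y_i$ is a variable.

Call $T_i$ \emph{closed} if it is a single vertex, and \emph{open} otherwise. A variable $y_i$ can only come from a closed branch. Any other $y_i$ arises in exactly two ways: from a closed branch carrying $y_i$, or from an open branch equal to the outermost tree of $y_i$.

For every type outside $\R(J)$, choose an index $i$ such that $y_i$ is not a variable. Pair each cell $\sigma$ of this type in which $T_i$ is closed with the cell $\tau$ obtained by opening $T_i$. Then $\sigma$ is the facet of $\tau$ given by the nest $T_i$. Give both cells the weight
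$$\Big(-k-l,\ \ \sum\nolimits_j\dim y_j,\ \ \text{number of open branches of }\sigma\Big)\ ,$$
and order weights lexicographically. We claim that each other facet of $\tau$ maps into the closure of a cell which lies in $\R(J)$ or has smaller weight. Such a facet is given by a nest $S$ in one of the trees of $\tau$, and there are three cases.

\smallskip\noindent
1. \emph{$S$ contains the root of one of the trees $t\in\{t_1,\dots,t_k\}$.} Then $t$ is replaced by $t/S$ and the reduction of $S$. Every branch of $t$ has a white vertex, so it contributes a branch to at least one of these two trees. Hence $l$ does not decrease. If $S$ has a white vertex besides the root, then $k$ increases. Otherwise $k$ is unchanged, and some branch meets $S$ in a non-empty set of black vertices. A topmost one has at least two children outside $S$, so $l$ increases. Either way the first entry of the weight drops.

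\smallskip\noindent
2. \emph{$S$ is a proper subset of an open branch, or lies in a cell carried by a vertex.} Then $k$ and $l$ are unchanged, and one $y_j$ is replaced by a cell of smaller dimension.

\smallskip\noindent
3. \emph{$S$ is an open branch $T_j$ with $j\neq i$.} Then the facet closes $T_j$. The type is unchanged and the third entry drops.

\smallskip
This proves the claim. Adding the pairs to $\R(J)$ in order of weight therefore builds $\W(J)$ by finitely many expansions of spaces.
\end{proof}

The next step plays the role of the equation $ab=a(b1)$.

\begin{prop}\label{strict}
The map $w:\cU\to|\M_2|$ is a weak equivalence.
\end{prop}

\begin{proof}
Let $\varepsilon:\W(J)\to\cU(J)$ set $W=\one$. By Lemmas \ref{milgram} and \ref{collapse}, $w\varepsilon$ is a homotopy equivalence, so $\varepsilon$ has a left homotopy inverse. It also has the right inverse $x\mapsto x\ot W$. Hence $\varepsilon$ is a homotopy equivalence, and so is $w$.
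\end{proof}

\subsection{Weak units vs strict units}\label{sec:weak}

We use Lurie's theorem on quasi-units \cite[Thm.\,5.4.4.5]{lu} in the following form; see also \cite{hkk}. For $1\le m<\infty$, the space of $E_m$-structures on an object is equivalent, by restriction, to a union of components of the space of non-unital $E_m$-structures. These are the components of the \emph{quasi-unital} structures: those admitting a constant $I$ for which $-\ot I$ and $I\ot-$ are homotopic to the identity.

\begin{prop}\label{weak}
The map $\cU'\to\cU$ which sends $I$ to $\one$, and the adjoined homotopy to the constant one, is a weak equivalence.
\end{prop}

\begin{proof}
It suffices to show that, for every operad $\E$, the first map in
$$\Map(\cU,\E)\to\Map(\cU',\E)\to\Map(\cU_+,\E)$$
is an equivalence. Let $\V$ be the $\infty$-category of presheaves of spaces on the PROP of $\E$, with Day convolution. Then $\E$ is the endomorphism operad of an object $A\in\V$. By Proposition \ref{strict} and Lurie's theorem, the composite above is an equivalence onto the quasi-unital components. The second map lands in these components, because $c$ turns a right unit into a left unit. It remains to show that its fibre over a quasi-unital structure $f$ is contractible.

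Form the associative algebra
$$R=\coprod_{r\ge0}\R(r)\ot_{h\Sigma_r}A^{\ot r}$$
in $\V$, and let $i:R_+\to R$ be the inclusion of the summands with $r\ge1$. The structure $f$ makes $A$ a left $R$-module. By the definition of $\cU'$, our fibre is the homotopy fibre over $f\varepsilon$ of
$$i^*:\ \E(0)\simeq\Map_R(R,A)\longrightarrow\Map_R(R_+,A)\ .$$
We show that $i^*$ is an equivalence.

By Lemma \ref{milgram}, $R$ underlies the free $E_2$-algebra on $A$. So left $R$-modules form a monoidal $\infty$-category with unit $R$. Choose a quasi-unit $I$ for $f$. Through $A\to R$ it gives an element of $R$, that is, an endomorphism of the unit module. Tensoring with it gives a natural endomorphism $z_N$ of every module $N$, whose underlying map is the action of that element. In particular $z_A=I\ot-$ is an equivalence. By naturality, precomposition with $z_N$ is an equivalence of $\Map_R(N,A)$ for every $N$.

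Since the element lies in $R_+$, we have $z_R\simeq ij$ for a module map $j:R\to R_+$. Naturality gives $iz_{R_+}\simeq iji$. Coproducts of presheaves are disjoint, so $i$ is a monomorphism, and hence $z_{R_+}\simeq ji$. Thus $j^*i^*$ and $i^*j^*$ are both equivalences, and so is $i^*$.
\end{proof}

We now have weak equivalences $\B\leftarrow\cU'\to\cU\to|\M_2|$. With (M1), this proves parts (i) and (iii) of Theorem \ref{main}.

\subsection{Sylleptic and symmetric b-structures}\label{sec:sym}

Let $3\le m<\infty$, and let $\M'\cong\M_{m-1}$ be the suboperad of $\M_m$ using only $\square_2,\dots,\square_m$. In this section trees have no plane structure. Put
$$D_t=\prod_{v\in t}\M'(\text{children of }v)\ .$$
The plane structures on $t$ form the subset $D^0_t\subset D_t$ of elements using only $\square_2$. Composition and insertion of units in $\M'$ give maps $D_t\to D_{t/S}\times D_S$ and $D_t\to D_{t-v}$. Define $\cU^{(m)}$ by the relations \eqref{r1} and \eqref{r2}, with $\mu_t$ now parametrised by $|D_t|\times P_t$, compatibly with isomorphisms of trees. Define $\R$, $\W$ and $\cU'^{(m)}$ from it as before. We go through the proof of part (i) again.

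An element $\delta\in D_t$ orders the children of each vertex, so automorphisms of $t$ act freely on $D_t$. It is determined by the relations $u\bx iv$ which it induces between incomparable vertices. The maps above preserve these relations for vertices which remain incomparable, so (a)--(d) still hold. Lemma \ref{cells} follows, with $|D_t|\times P_t$ attached along $|D_t|\times\partial P_t$.

In \eqref{wdef}, replace the $\square_2$-product by $\delta_x(w(T_1),\dots,w(T_j))$. The result is monotone in $\delta$, and the same argument gives $w:\cU^{(m)}\to|\M_m|$. The proof of Lemma \ref{collapse} applies when dimensions are counted in the factors $P_t$ only, because opening a branch does not change the product of the factors $|D_t|$.

For Lemma \ref{milgram}, note that $\R(J)$ is now the Bousfield--Kan homotopy colimit of
$$\lambda\mapsto\prod_{B\in\lambda}|\M'(B)|$$
over the ordered partitions $\lambda$ of $J$, with maps given by restriction to finer partitions. By (M2) we may replace $\M'$ by its Milgram subposets. The Grothendieck construction of the resulting diagram of posets is $\J_m(J)$, and our map is the standard map from the homotopy colimit to its nerve. This is an equivalence by Thomason's theorem \cite{th}, and (M2) gives the lemma.

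The proofs of Propositions \ref{strict} and \ref{weak} now apply, with $R$ the free $E_m$-algebra, and give $\cU'^{(m)}\simeq E_m$. The case $m=\infty$ follows by taking unions.

Finally, push out $\cU'\subset\cU'^{(m)}$ along $\cU'\to\B$, and cancel the black corollas against the homotopy as in Lemma \ref{order}. We obtain a model of $E_m$ by attaching to $\B$ the pairs
$$(|D_t|,D^0_t)\times(P_t,\partial P_t)\ ,$$
equivariantly for the automorphisms of $t$, for all reduced trees other than black corollas. Nothing is attached for linear trees. Each $|D_t|$ is connected, so up to equivariant homotopy equivalence it is built from $D_t^0$ by free cells of positive dimension. Hence trees with at least four vertices contribute cells of dimension at least three. For $t=\tr{X,Y;Z}$ the first factor is $(S^{m-2},S^0)$ with the antipodal action. It has one orbit of $1$-cells, which gives a $2$-cell identifying $\beta_{X,Y,Z}$ with $\beta_{Y,X,Z}^{-1}$. This completes the proof of Theorem \ref{main}.

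\subsection{Necessity of further coherences}

\begin{prop}\label{need}
Let $\Q$ be obtained from $\B_1$ by attaching cells, and suppose that the map $\B_1\to\cU$ extends to a weak equivalence $\Q\to\cU$. Then for every $d\ge2$ at least one of the attached cells has dimension $d$.
\end{prop}

\begin{proof}
Put $r=d+2$, and let $D\subset\cU(r)$ consist of the composites of operations of smaller positive arity. The Fulton--MacPherson operad $F$ of the plane is a cofibrant model for $\cU_+$, and its composites form the boundary of the orientable $(2r-3)$-manifold $F(r)$ \cite{sa1}. The two operads are therefore homotopy equivalent, and $\cU(r)/D\simeq F(r)/\partial F(r)$. By duality, $H^d(\cU(r),D)$ is the group $H_{r-1}$ of the configuration space of $r$ ordered points in the plane. It has rank $(r-1)!$.

The relative cells of lowest dimension have dimension $d$, and they are the labelled trees with $r$ vertices, all white. So $H^d(\cU(r),D)$ is a group of cocycles on these trees. Orient each $P_t$ independently of the plane structure. Given adjacent leaves $X,Y$ of a white corolla, replace them by the branch $\tr{X,Y;\bullet}$ or by $\tr{Y,X;\bullet}$. By Lemma \ref{cells}, the relative boundaries of these two trees have three terms each. Two of the terms agree, and the third is the corolla with $X,Y$ in the respective order. So the value of a cocycle on a corolla depends only on the label of the root.

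As $(r-1)!>r$, some non-zero cocycle vanishes on all corollas. Represent it by a map $g:\cU(r)\to G=K(\mathbb Z,d)$ which sends $D$ and the corollas of both colours to the base point.

Let $\E(J)$ be the product of copies of $G$ indexed by the injections $\phi:\{1,\dots,r\}\to J$. For $a\in\E(J)$, $b\in\E(K)$ and $i\in J$, let $p:(J\setminus i)\sqcup K\to J$ send $K$ to $i$. Put
$$(a\circ_ib)_\phi=\begin{cases}a_{p\phi}&\text{if $p\phi$ is injective},\\ b_\phi&\text{if $\phi$ takes values in $K$},\\ *&\text{otherwise}.\end{cases}$$
This makes $\E$ an operad, in which the base points form a suboperad. Let $\phi^*x\in\cU(r)$ be obtained from $x\in\cU(J)$ by inserting $\one$ outside the image of $\phi$. Then $f(x)_\phi=g(\phi^*x)$ defines an operad map $f:\cU\to\E$, because $\cU(0)$ and $\cU(1)$ are points and $g(D)=*$. Inserting units in a corolla gives a corolla, so $f$ is trivial on $\B_1$.

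Suppose that no attached cell has dimension $d$. Since $\pi_k\E(J)=0$ for $k\ne d$, the composite $\Q\to\E$ is homotopic to the trivial map, by induction over the cells. So $f$ is trivial in the homotopy category, and its restriction to the cofibrant operad $\cU_+$ is homotopic to the trivial map through operad maps. Every operad map sends $D$ to the base point, as $\E(J)$ is a point for $\#J<r$. Thus $g$ is null-homotopic relative to $D$, a contradiction.
\end{proof}

\section{b-categories and b-bicategories}\label{sec:low}

\subsection{Unital b-categories}

The expansions adding $c$ and $\alpha$ give the formulas used in \cite{dr},
\begin{equation}\label{ca}
c_{X,Y}=(1\rho_X)\,\beta_{X,Y,I}\,(1\rho_Y)^{-1}\ ,\qquad
\alpha_{X,Y,Z}=c_{Z,XY}\,\beta_{Z,X,Y}^{-1}\,(1c_{Z,Y})^{-1}\ .
\end{equation}
There are two essential trees with four vertices, $\tr{X,\tr{Y;Z};W}$ and $\tr{\tr{X;Y},Z;\bullet}$. Their cells are
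\begin{align}
\theta_{X,Y,Z,W}&:\ \alpha_{Y,Z,XW}\,(1\beta_{X,Z,W})\,\beta_{X,Y,ZW}\ \Rightarrow\ \beta_{X,YZ,W}\,(1\alpha_{Y,Z,W})\ ,\label{theta}\\
\kappa_{X,Y,Z}&:\ c_{XY,Z}\,\alpha_{X,Y,Z}\ \Rightarrow\ \beta_{X,Z,Y}\,(1c_{Y,Z})\ .\label{kappa}
\end{align}
In a category these are equations, and we compare them with the unit axioms (8) and (9) of \cite{dr}.

By \eqref{ca}, equation \eqref{kappa} is diagram (11) of \cite{dr}, which follows from (8) and (9) by \cite[Lem.\,2.2]{dr}. Assume that it holds, and put $u=(1c_{W,XY})(1c_{XY,W})\beta_{XY,Z,W}$. By \eqref{ca} and naturality, the two sides of \cite[(8)]{dr} become
$$\alpha^{-1}_{X,Y,ZW}\,\beta_{Z,XY,W}\,u\qquad\text{and}\qquad(1\beta_{Z,Y,W})\,\beta_{Z,X,YW}\,(1\alpha^{-1}_{X,Y,W})\,u\ .$$
So that axiom is equivalent to \eqref{theta} for $Z,X,Y,W$. Thus a unital b-category in the sense of \cite{dr} is a $\B$-algebra. The converse holds as well, since axiom (9) is valid in every braided monoidal category.

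A morphism of $\B$-algebras in categories has an isomorphism for each of $\ot,I$ and an axiom for each of $\beta,\rho$. This is a unital b-functor in the sense of \cite{dr}. Hence \cite[Thm.\,2.4]{dr} is the case $n=1$ of Theorem \ref{main}.

\subsection{Unital b-bicategories}

Consider a b-bicategory, with the 2-cell $\gamma_{X,Y,Z,W}$ filling the hexagon of $\tr{X,Y,Z;W}$. Given $I$ and $\rho$, let $\gamma^\bullet_{X,Y,Z}$ be the transport of $\gamma_{X,Y,Z,I}$ along $\rho$. It fills the black corolla.

Given also $\theta$ and $\kappa$, Section \ref{sec:unital} assigns a 2-cell to every reduced tree with four vertices. For a derived tree $t$ it is the pasting of the other facets of $P_{t^*}$. So for every reduced tree $t$ with five vertices, the sphere $\partial P_t$ is a diagram of invertible 2-cells. We say that $t$ \emph{commutes} if this diagram does.

\begin{defin}\label{ubb}
A \emph{unital b-bicategory} is a b-bicategory with an object $I$, a pseudo-natural equivalence $\rho_X:X\ot I\to X$, and invertible modifications \eqref{theta} and \eqref{kappa}, such that the five trees in the left column commute:
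$$\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
\tr{X,Y,\tr{Z;U};V}&\theta_{X,Z,U,YV},\ \theta_{Y,Z,U,XV},\ 1\theta_{X,Z,U,V},\ 1\theta_{Y,Z,U,V},\\
&\gamma_{X,Y,Z,UV},\ \gamma_{X,Y,ZU,V},\ 1\gamma_{X,Y,U,V}\\ \hline
\tr{X,Y,\tr{Z;U};\bullet}&\theta_{X,Z,U,Y},\ \theta_{Y,Z,U,X},\ \gamma_{X,Y,Z,U},\ \gamma^\bullet_{X,Y,ZU},\ 1\gamma^\bullet_{X,Y,U}\\ \hline
\tr{\tr{X,Y;Z},U;\bullet}&\kappa_{X,YZ,U},\ \kappa_{Y,XZ,U},\ 1\kappa_{X,Z,U},\ 1\kappa_{Y,Z,U},\ \gamma_{X,Y,U,Z},\ \gamma_{U,X,Y,Z}\\ \hline
\tr{\tr{X,Y;\bullet},U;\bullet}&\kappa_{X,Y,U},\ \kappa_{Y,X,U},\ \gamma^\bullet_{X,Y,U},\ \gamma^\bullet_{U,X,Y}\\ \hline
\tr{\tr{X;Y},\tr{Z;U};\bullet}&\theta_{X,Z,U,Y},\ \theta_{U,X,Y,Z},\ \kappa_{X,Y,ZU},\ 1\kappa_{X,Y,Z},\ 1\kappa_{X,Y,U},\\
&\gamma_{U,X,Z,Y},\ \gamma^\bullet_{U,XY,Z},\ 1\gamma^\bullet_{U,Y,Z}
\end{array}$$
\end{defin}

The right column lists the 2-cells which each axiom relates once the derived facets are expanded. The other faces are naturality cells or the canonical cells coming from \eqref{ca}.

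Stenzel \cite[Thm.\,1.1]{ste} proved that equivalence classes of $E_2$-algebras in bicategories correspond bijectively to those of braided monoidal bicategories, and likewise for morphisms. We use this for the last sentence of the next theorem.

\begin{thm}\label{bicat}
The structure of a unital b-bicategory is equivalent to a $\B$-structure, and so to an $E_2$-structure, on the underlying bicategory. Hence unital b-bicategories and braided monoidal bicategories correspond bijectively up to equivalence.
\end{thm}

\begin{proof}
The data in Definition \ref{ubb} are the cells of $\B$ of dimension at most two. Mapping spaces between bicategories are $2$-truncated. So we must show that all essential trees with five vertices commute if the five listed ones do.

We omit labels, and enclose the branches in $(\ )$ for a white root and in $[\ ]$ for a black root. Write $\ts a$ for a single vertex, and put
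$$\ts e=\ts{(a)}\ ,\qquad\ts b=\ts{(aa)}\ ,\qquad\ts c=\ts{[aa]}\ ,\qquad\ts l=\ts{(e)}\ .$$
The listed trees are $\ts{(aae)},\ts{[aae]},\ts{[ba]},\ts{[ca]},\ts{[ee]}$. The other essential trees with five vertices are
$$\ts{(ac)},\ \ts{[eaa]},\ \ts{[la]}\quad\text{of arity four},\qquad\ts{(ab)},\ \ts{(al)},\ \ts{(aea)}\quad\text{of arity five}.$$
The corollas $\ts{(aaaa)}$ and $\ts{[aaaa]}$ commute by the axiom of a b-bicategory. The defining trees $\ts{[ab]},\ts{[ac]},\ts{[al]},\ts{[aea]}$ commute by construction.

We argue by induction on arity. By Lemma \ref{order} we may assume that the structure has been extended to all trees of smaller arity. Let $T$ be a reduced tree with six vertices, so that $\partial P_T$ is a $3$-sphere. By Lemma \ref{cells}, the structure is defined on all its facets except possibly those which contract an edge with a black end. If all but one of these commute, then the boundary of the last one bounds the complementary ball, so it commutes too. Apply this to the following rows in turn.
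$$\begin{array}{l|l|l}
T&\text{facets known to commute}&\text{remaining facet}\\ \hline
\ts{[ce]}&\ts{[aae]},\ \ts{[ee]},\ \ts{[ee]}&\ts{(ca)}\\
\ts{[aca]}&\ts{(ca)},\ \ts{[aaaa]},\ \ts{[aea]},\ \ts{[aea]}&\ts{(ac)}\\
\ts{[ec]}&\ts{(ac)},\ \ts{[ee]},\ \ts{[ee]}&\ts{[eaa]}\\
\ts{[a[ae]]}&\ts{[aae]},\ \ts{[al]},\ \ts{[ab]}&\ts{([ae])}\\
\ts{[[ae]a]}&\ts{([ae])},\ \ts{[aea]},\ \ts{[ba]}&\ts{[la]}\\ \hline
\ts{[be]}&\ts{(aae)}&\ts{(ba)}\\
\ts{[aba]}&\ts{(ba)},\ \ts{(aaaa)}&\ts{(ab)}\\
\ts{(a[ae])}&\ts{(aae)},\ \ts{(ab)}&\ts{(al)}\\
\ts{(a[ea])}&\ts{(ab)},\ \ts{(al)}&\ts{(aea)}
\end{array}$$
All six missing trees appear in the last column. The result now follows from Theorem \ref{main}.
\end{proof}

In particular, every braided monoidal bicategory is a b-bicategory, as conjectured in \cite{dr}.

\section{b-cohomology}\label{sec:coh}

Let $A$ and $B$ be abelian groups, with $A$ written multiplicatively. The b-cochains of degree $n$ are the maps $A^n\to B$ \cite[\S5.1]{dr}. For $n\ge2$ the differential is
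$$df(x_1,\dots,x_n,z)=\sum_{i=1}^n(-1)^i\big(f(x_1,\dots,\widehat{x_i},\dots,x_n,x_iz)-f(x_1,\dots,\widehat{x_i},\dots,x_n,z)\big)\ ,$$
and for $n=1$ it is the differential of group cohomology.

The bar complex $K$ of $A$ is a commutative differential graded algebra under the shuffle product $*$. Abelian cochains are homomorphisms to $B$ from the reduced bar construction of $K$ \cite{em}, which we grade so that it contains $K_{>0}$ as a subcomplex. For cycles $u,v\in K_{>0}$ it contains an element $u\|v$ of degree $\deg u+\deg v+1$. We choose its sign so that $\partial(u\|v)=u*v$. Put
$$\Psi(x_1,\dots,x_n,z)=\sum_{\sigma\in\Sigma_n}\mathrm{sgn}(\sigma)\,[x_{\sigma1}|\cdots|x_{\sigma n}|z]\ .$$
Define $\Phi=\Psi$ for $n\le1$, and for $n\ge2$ let
$$\Phi(x_1,\dots,x_n,z)=\Psi(x_1,\dots,x_n,z)+(-1)^n\,[x_1]\,\|\,([x_2]*\cdots*[x_n])\ .$$

\begin{prop}\label{coh}
Composition with $\Phi$ is a map of cochain complexes. It induces natural homomorphisms $H^n_{ab}(A,B)\to H^n_b(A,B)$ for all $n\geq 1$, which for $n\le3$ are those of \cite[Rem.\,5.4]{dr}.
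\end{prop}

\begin{proof}
Let $n\ge2$. In $\partial\Psi$, the terms which multiply two of the $x_i$ cancel in pairs. The others give
$$\partial\Psi(x_1,\dots,x_n,z)=\sum_{i=1}^n(-1)^i\big(\Psi(\dots,\widehat{x_i},\dots,x_iz)-\Psi(\dots,\widehat{x_i},\dots,z)\big)-(-1)^n[x_1]*\cdots*[x_n]\ .$$
The last term cancels against $\partial(\Phi-\Psi)$. In the sum we may replace $\Psi$ by $\Phi$, because $\Phi-\Psi$ does not depend on the last argument. So $\Phi$ is compatible with the differentials. For $n=1$ this holds by definition.

In degrees one and two the induced map is the identity. In degree three it sends a cochain with components $(a,c)$ to $a(x,y,z)-a(y,x,z)+c(x,y)$, which is the formula of \cite{dr}.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Two questions are not settled here.
\begin{itemize}
\item Proposition \ref{need} shows that cells beyond the permutohedra are needed in every dimension $d\ge2$, but our list of essential trees is not minimal. Theorem \ref{bicat} removes six of the eleven in dimension three. We have not determined the least possible number in any dimension.
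\item Davydov and Runkel expect one-object higher b-structures to give the higher analogues of Zamolodchikov's tetrahedron equation. The operad $\B_0$ supplies the definition needed to state this, but we have not derived the equations.
\end{itemize}

\end{document}
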